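\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill{$\rule{6pt}{6pt}$}}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\qed\par\medskip}
\newenvironment{proofof}[1]{\par\noindent{\bf Proof of #1:}}{\qed\par\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sR}{{\mathsf R}^{1,\mathsf{pub}}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\suc}{{\mathsf{suc}}}
\newcommand{\ren}{{\mathsf{ren}}}
\newcommand{\val}{{\mathsf{val}}}
\newcommand{\err}{{\mathsf{err}}}
\newcommand{\mcX}{{\mathcal X}}
\newcommand{\mcY}{{\mathcal Y}}
\newcommand{\mcZ}{{\mathcal Z}}
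\newcommand{\mcU}{{\mathcal U}}
\newcommand{\mcM}{{\mathcal M}}
\newcommand{\mcF}{{\mathcal F}}
\newcommand{\mcP}{{\mathcal P}}

\title{{\bf Strong direct product holds with leading constant one for all relations in public coin one-way communication complexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a relation $f$ whose public coin one-way communication complexity with worst case error $\eps$ is $R$. For all $\eps,\eta\in(0,1)$ and all $k$, we show that a protocol for $k$ copies of $f$ which sends $(1-\eta)R-\log\log(4/\eps)-8$ bits per copy succeeds with probability at most $\bigl(1+\frac{\eta\eps}{1-\eps}\bigr)^{-\Omega(\eta k)}$. Earlier theorems for general relations allowed only a small fraction of $R$ bits per copy. The leading constant one is optimal, and for every $\eps$ and $\eta$ the exponent is optimal up to an absolute constant factor.

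We also show a tight distributional theorem. The probability of any pattern of success on $k$ independent instances is bounded by the probability that $k$ independent random costs, read off from the one-copy complexities, permit that pattern within the budget.
\end{abstract}

\section{Introduction}

Fix a relation $f\subseteq\mcX\times\mcY\times\mcZ$. Alice holds $x\in\mcX$, Bob holds $y\in\mcY$, and they share random coins. After one message from Alice, Bob must name some $z$ with $(x,y,z)\in f$. We write $\sR_\eps(f)$ for the number of bits needed to do this with error at most $\eps$ on every input, and $\suc(f,C)$ for the best worst case success probability with $C$ bits. In the problem $f^k$ the players receive $k$ inputs and all $k$ answers must be correct.

Jain~\cite{Jain10,Jain15} proved the strong direct product conjecture in this model: $\suc(f^k,C)$ is exponentially small in $k$ when $C$ is a sufficiently small fraction of $k\cdot\sR_{1/3}(f)$. We show that every fraction below one will do, for every error parameter, at an exponential rate that does not depend on $f$.

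\begin{theorem}\label{thm:main}
Let $f$ be a relation, let $\eps,\eta\in(0,1)$ and let $k\ge1$. If
\begin{equation}\label{eq:budget}
0\le C\le k\Bigl((1-\eta)\,\sR_\eps(f)-\log\log\frac4\eps-8\Bigr),
\end{equation}
then
$$\suc(f^k,C)\le\Bigl(1+\frac{\eta\eps}{128(1-\eps)}\Bigr)^{-\eta k/4}.$$
\end{theorem}

For $\eps\le1/2$ the bound is $2^{-\Omega(\eta^2\eps k)}$. Since $\eps$ may depend on $k$, we can take $\eps=512/(\eta^2k)$ whenever this is below one, and obtain
$$k\bigl((1-\eta)\,\sR_{512/(\eta^2k)}(f)-\log\log k-8\bigr)\le\sR_{1/3}(f^k)\le k\cdot\sR_{1/(3k)}(f).$$

One might hope for the bound $(1-\eps)^{\eta k}$ in Theorem~\ref{thm:main}, which holds when the budget is divided among $k$ independent protocols. This hope is false. The exponent in Theorem~\ref{thm:main} has the right order over the whole range of both parameters.

\begin{theorem}\label{thm:tight}
There is an absolute constant $K$ with the following property. For all $\eps,\eta\in(0,1)$ there are relations $f$, with $\sR_\eps(f)$ arbitrarily large, such that for every $k\ge1/\eta$ some $C$ satisfying~\eqref{eq:budget} has
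$$\suc(f^k,C)\ge\frac18\Bigl(1+\frac{\eta\eps}{1-\eps}\Bigr)^{-K\eta k}.$$
\end{theorem}

We do not determine the best absolute constant in the exponent in general. Our third result supplies the sharp bound $(1-\eps+o(1))^k$ in the setting of the original conjecture, where $\eps$ is fixed, $\sR_\eps(f)\to\infty$ and $C=o(k\cdot\sR_\eps(f))$.

That result concerns inputs drawn from fixed distributions, and covers distinct relations and arbitrary criteria of success, such as answering a given fraction of the instances. Below, $\sD^{1,\mu}_\eps$ is the one-way complexity with average error $\eps$ under $\mu$.

\begin{theorem}\label{thm:dist}
Let $f_1,\dots,f_k$ be relations with input distributions $\mu_1,\dots,\mu_k$, and let $0<\delta\le1/2$. Let $\xi_1,\dots,\xi_k$ be independent and uniform in $[0,1]$, and put $T_j=\sD^{1,\mu_j}_{\xi_j+\delta}(f_j)$. Run a one-way protocol with at most $C$ bits on inputs from $\mu_1\otimes\dots\otimes\mu_k$, and let $W\subseteq[k]$ be the set of instances it answers correctly. Then for every family $\mcF$ of subsets of $[k]$ and every $t\ge0$,
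$$\Pr[W\in\mcF]\le\Pr\Bigl[\min_{F\in\mcF}\sum_{j\in F}T_j\le C+k\Bigl(2\log\frac1\delta+5\Bigr)+t\Bigr]+2^{-t}.$$
\end{theorem}

Up to the slack governed by $\delta$ and $t$, this bound is attained for every prescribed trade-off between one-copy error and communication.

To prove Theorem~\ref{thm:main} we use a measure, the R\'enyi bound, which is exactly additive over copies. The main work is to show that it is at least about $(1-\eta)\sR_\eps(f)$. The usual passage from an information cost to a message length discards expensive messages by Markov's inequality, and this loses a factor $\eps$. We avoid the loss by measuring the cost against one fixed input of Bob. Alice can then evaluate the cost herself and condition on its being small. This multiplies the error by $O(1/\eta)$ and keeps the leading constant. For $\eps$ close to one we mix this protocol with a second one, which does well on the inputs where the first may fail.

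The strong direct product question has a long history; see for example~\cite{Shaltiel03,JKN08} and the references in~\cite{Jain15}. The theorem of~\cite{Jain10} allows a fraction $O(\eps^2)$ of $k\cdot\sR_\eps(f)$ and gives success $2^{-\Omega(\eps^3k)}$. Jain, Pereszl\'enyi and Yao~\cite{JPY16} extended it to bounded rounds. For one message they allow $\Omega(\eps k(\sR_\eps(f)-O(\eps^{-2})))$ bits, with the same order of exponent. Further extensions, which also lose at least a constant factor in the communication, are due to Braverman, Rao, Weinstein and Yehudayoff~\cite{BRWY13} and, for quantum messages, to Jain and Kundu~\cite{JK21}. A direct sum theorem for one-way communication appears in~\cite{JRS08}, and one involving error $1/k$, for protocols that may abort, in~\cite{MWY13}.

Another line of work fixes the problem and lets $k$ grow. Following~\cite{Oohama16,TW20}, Watanabe~\cite{Watanabe25} expressed the exact one-way exponent under a fixed distribution as an optimization over information quantities. Suruga~\cite{Suruga26a} showed that the one-way threshold of a total function is the logarithm of its number of distinct rows. This gives leading constant one for total functions and some relations, with an exponent depending on the problem. Suruga~\cite{Suruga26b} also identified the two-way threshold as zero-error information complexity. These results do not give a bound in terms of $\sR_\eps(f)$ that is uniform over relations.

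Several of our tools come from earlier work. The R\'enyi bound follows Arimoto's approach to strong converses~\cite{Arimoto73}. Its additivity, for which we give a short direct proof, is closely related to the single-letter arguments of~\cite{TW20,Watanabe25}. Ben-David and Blais~\cite{BB25} use a similar discounting of success by cost in query complexity. The way we divide the other coordinates between the players goes back to~\cite{BBCR13}, and our fixed input of Bob plays a role like that of the anchor in~\cite{JK21}. Theorem~\ref{thm:dist} is in the spirit of Drucker's theorems for query complexity~\cite{Drucker12} and of hardness amplification for monotone predicates~\cite{HS11}.

Section~\ref{sec:prelim} collects notation and two sampling lemmas. Section~\ref{sec:bound} defines the R\'enyi bound, and Section~\ref{sec:char} compares it with communication. Theorems~\ref{thm:main}, \ref{thm:tight} and~\ref{thm:dist} are proved in Sections~\ref{sec:dpt}, \ref{sec:tight} and~\ref{sec:dist} respectively.

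\section{Preliminaries}\label{sec:prelim}

\subsection*{Information theory}

All alphabets are finite, $\log$ has base two, and $[k]=\{1,\dots,k\}$. For a joint distribution $\mu$ we write $\mu(x)$, $\mu(y)$ and $\mu(y|x)$ for its marginal and conditional probabilities. Mutual information is denoted $I(X:Y)$. We often use the inequality $s^\beta\le1+\beta s$, valid for $s\ge0$ and $0<\beta<1$. The first two items below can be found in~\cite{CT91} and the third in~\cite{KB80}.

\begin{fact}\label{fact:basic}
\begin{enumerate}
\item If $X_1,\dots,X_d$ are independent, then $\sum_iI(X_i:V)\le I(X_1\dots X_d:V)$.
\item The total variation distance between the distribution of $XV$ and the product of its marginals is at most $\sqrt{I(X:V)}$.
\item A binomial random variable with integer mean $m$ is at least $m$ with probability at least $1/2$.
\end{enumerate}
\end{fact}

\subsection*{One-way communication complexity}

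We use the conventions of~\cite{Jain10}. Relations are complete: every pair in $\mcX\times\mcY$ is a legal input and has a correct answer. A protocol with at most $C$ bits has messages in $\{0,1\}^{\lfloor C\rfloor}$. Let $\suc^\mu(f,C)$ be the best average success of such a protocol under $\mu$; it is attained by a deterministic protocol. Then $\sD^{1,\mu}_\eps(f)$ is the least $C\ge0$ with $\suc^\mu(f,C)\ge1-\eps$. In particular it is zero for $\eps\ge1$.

\begin{lemma}[Yao's principle, see~\cite{KN97}]\label{lem:yao}
$\suc(f,C)=\min_\mu\suc^\mu(f,C)$, and hence $\sR_\eps(f)=\max_\mu\sD^{1,\mu}_\eps(f)$.
\end{lemma}

\begin{lemma}[Rejection sampling]\label{lem:reject}
Let $c\ge0$ and $0<\delta\le1/4$. Suppose that both players know a distribution $Q$ and that Alice knows a distribution $P\le2^cQ$. With public coins and a message of at most $c+\log\log(1/\delta)+1$ bits, Bob can output a sample whose distribution is pointwise at least $(1-\delta)P$.
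\end{lemma}

\begin{proof}
Let $b=\lceil c+\log\log(1/\delta)\rceil$ and draw $2^b$ public samples from $Q$. Alice accepts a sample $u$ with probability $2^{-c}P(u)/Q(u)$. She sends the index of the first accepted sample, which has distribution $P$. With probability $(1-2^{-c})^{2^b}\le\delta$ there is none, and she sends an arbitrary index.
\end{proof}

The next lemma is a version of the sampling protocol of Braverman and Rao~\cite{BR14}. We prove it with exponential clocks, as in~\cite{LA21}.

\begin{lemma}\label{lem:sample}
Let $c\ge0$ and $0<\delta\le1/2$. Suppose that Alice knows a distribution $P$ on $\mcU$ and Bob knows a function $Q:\mcU\to[0,\infty)$, with sum $|Q|$. With public coins and a message of at most $c+2\log(1/\delta)+3$ bits, Alice can obtain $U\sim P$ and Bob can obtain $U'$ so that
$$\Pr[U'\ne u\mid U=u]\le\frac\delta2\,(1+|Q|)\qquad\text{whenever } 0<P(u)\le2^cQ(u).$$
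\end{lemma}

\begin{proof}
The public coins give each $u$ an exponential random variable $t_u$ of mean one and a uniform label of $b=\lceil c+2\log(2/\delta)\rceil$ bits, all independent. Alice chooses the element $U$ minimizing $t_u/P(u)$ and sends its label. Then $U\sim P$, and the minimum $\tau$ is exponential of mean one and independent of $U$. Bob lists all $v$ with $t_v\le(2/\delta)2^cQ(v)$ and outputs a listed element with the received label, if there is one.

Condition on $U=u$, where $P(u)\le2^cQ(u)$. Then $u$ is listed unless $\tau>2/\delta$, which has probability at most $\delta/2$. Given also $\tau$, the variable $t_v-\tau P(v)$ is exponential of mean one for each $v\ne u$. So $v$ is listed with probability at most $(2/\delta)2^cQ(v)$. Some listed $v\ne u$ therefore has the label of $u$ with probability at most $(2/\delta)2^{c-b}|Q|\le\delta|Q|/2$.
\end{proof}

\section{The R\'enyi bound}\label{sec:bound}

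Throughout this section $f\subseteq\mcX\times\mcY\times\mcZ$ is a relation and $0<\beta<1$.

\begin{definition}[Scheme]
A scheme $\pi$ consists of a finite set $\mcU$ of symbols, distributions $P_x$ and $Q_y$ on $\mcU$ for all $x\in\mcX$ and $y\in\mcY$, and an answer function $g:\mcU\times\mcY\to\mcZ$. Its value on the input $(x,y)$ is
$$\val_\beta(\pi;x,y)=\sum_{u\in\mcU}P_x(u)^{1-\beta}\,Q_y(u)^\beta\;\one[(x,y,g(u,y))\in f].$$
\end{definition}

One should think of $P_x$ as the distribution of Alice's message and of $Q_y$ as Bob's prediction of it. By H\"older's inequality the value lies in $[0,1]$.

\begin{definition}[R\'enyi bound]
For a distribution $\mu$ on $\mcX\times\mcY$ let
$$\ren^\mu_\beta(f)=-\frac1\beta\log\,\sup_\pi\,\E_{(x,y)\leftarrow\mu}\val_\beta(\pi;x,y),$$
and let $\ren_\beta(f)=\sup_\mu\ren^\mu_\beta(f)$.
\end{definition}

\begin{lemma}\label{lem:minimax}
If $\ren_\beta(f)<a$, then some scheme has value at least $2^{-\beta a}$ on every input.
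\end{lemma}

\begin{proof}
Two schemes can be mixed with weights $\lambda_1+\lambda_2=1$. Use symbols $(i,u)$, distributions $\lambda_iP^i_x(u)$ and $\lambda_iQ^i_y(u)$, and the answer function of scheme $i$. The values mix linearly, so the value vectors of schemes form a convex subset of $[0,1]^{\mcX\times\mcY}$. The minimax theorem, applied to its closure, gives
$$\sup_\pi\min_{x,y}\val_\beta(\pi;x,y)=2^{-\beta\,\ren_\beta(f)}>2^{-\beta a}.$$
\end{proof}

\section{Characterization of public coin one-way communication complexity}\label{sec:char}

One direction of the comparison is immediate.

\begin{lemma}\label{lem:easy}
For all $f$, $\mu$, $C\ge0$ and $0<\beta<1$, we have $\suc^\mu(f,C)\le2^{\beta(C-\ren^\mu_\beta(f))}$.
\end{lemma}

\begin{proof}
Take an optimal deterministic protocol. Let $P_x$ be the point mass on Alice's message, let $Q_y$ be uniform on the messages, and let $g$ be Bob's answer. This scheme has average value at least $2^{-\beta C}\suc^\mu(f,C)$.
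\end{proof}

The other direction is the main step. Its proof is deferred to the end of the section.

\begin{lemma}\label{lem:key}
Let $f$ be a relation and $\eps,\eta\in(0,1)$. Put
$$c=\sR_\eps(f)-\log\log\frac4\eps-5,\qquad\gamma=\frac{\eta\eps}{64(1-\eps)},\qquad\beta=\frac{\log(1+\gamma)}{2c}.$$
If $c>0$ and $\beta\le1/2$, then $\ren_\beta(f)\ge(1-\eta)c-3$.
\end{lemma}

\begin{theorem}\label{thm:char}
Under the hypotheses of Lemma~\ref{lem:key}, let $\eps'=1-(1+\gamma)^{-\eta/2}$. Then
$$(1-\eta)c-3\le\ren_\beta(f)\le\sR_{\eps'}(f)+\eta c.$$
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lem:key}. For the upper bound, apply Lemma~\ref{lem:easy} to every $\mu$ with $C=\sR_{\eps'}(f)$, and note that $\frac1\beta\log\frac1{1-\eps'}=\eta c$.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:key}}
Suppose that $\ren_\beta(f)<(1-\eta)c-3$. By Lemma~\ref{lem:minimax} there is a scheme with value at least $2^{-\beta((1-\eta)c-3)}$ on every input. We use it to build a protocol with error at most $\eps$ and fewer than $\sR_\eps(f)$ bits.

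For an input $(x,y)$, draw $U\sim P_x$ and let $S$ be the event that $g(U,y)$ is a correct answer. Put $r=Q_y(U)/P_x(U)$ and $\rho=2^cr$, so that $\E r\le1$. Define
$$\err=\Pr[\text{not }S],\qquad A=\Pr[S\text{ and }\rho\ge1],\qquad w=\frac{\eta\ln(1+\gamma)}{2\gamma}\ge\frac{\eta}{2(1+\gamma)}.$$
The numbers $\err$ and $A$ depend on the input, while $w$ does not. We need the following claim, which is proved below.

\begin{claim}\label{claim:two}
On every input,
\begin{equation}\label{eq:trade}
\err+\gamma w\le\gamma A.
\end{equation}
Moreover there are protocols $\mcP_1$ and $\mcP_2$, each with fewer than $\sR_\eps(f)$ bits, such that on every input $\mcP_1$ errs with probability at most $\err/w+\eps/4$ and $\mcP_2$ succeeds with probability at least $A/2$.
\end{claim}

Suppose first that $\eps\le3/4$. Then $\gamma\le\eta\eps/16\le1$, so $w\ge\eta/4$. By~\eqref{eq:trade}, $\err\le\gamma$. Hence $\mcP_1$ errs with probability at most $4\gamma/\eta+\eps/4\le\eps/2$ on every input, a contradiction.

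Now suppose that $p=1-\eps<1/4$. The players run $\mcP_1$ or $\mcP_2$ according to a fair public coin. On an input with $A\ge4p$ they succeed with probability at least $A/4\ge p$. On an input with $A<4p$, inequality~\eqref{eq:trade} gives
$$\frac\eta{2(1+\gamma)}\le w\le A<4p,\qquad\text{so}\qquad\gamma\le\frac\eta{64p}<\frac{1+\gamma}8.$$
Thus $\gamma<1$ and again $w\ge\eta/4$. Using~\eqref{eq:trade} once more, $\err/w\le16p\gamma/\eta\le1/4$. On this input $\mcP_1$ succeeds with probability at least $1/2$, and the mixture with probability at least $1/4>p$. So the mixture has worst case error at most $\eps$, again a contradiction.
\end{proofof}

\begin{proofof}{Claim~\ref{claim:two}}
We have $2^{\beta c}=(1+\gamma)^{1/2}$ and $\eta\beta c\ln2=\gamma w$. The lower bound on the value therefore says that, on every input,
\begin{equation}\label{eq:lower}
\E[\one_S\,\rho^\beta]\ge2^{\beta\eta c+3\beta}\ge1+\gamma w+2\beta.
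\end{equation}
Since $\beta\le1/2$, we also have the pointwise bound
\begin{equation}\label{eq:point}
\rho^\beta=(1+\gamma)^{1/2+\beta}\Bigl(\frac r{1+\gamma}\Bigr)^\beta\le1+\gamma+\beta r.
\end{equation}
Use~\eqref{eq:point} when $\rho\ge1$, and $\rho^\beta\le1$ otherwise. This gives
$$\E[\one_S\,\rho^\beta]\le1-\err+\gamma A+\beta,$$
and~\eqref{eq:trade} follows from~\eqref{eq:lower}.

For $\mcP_1$, fix any $y_0\in\mcY$ and consider the input $(x,y_0)$. Let $m=\min\{1,w\rho\}$. If $w\rho\le1$, then $\rho^\beta\le1+\beta\rho=1+(\beta/w)m$. Otherwise $m=1$ and~\eqref{eq:point} applies. In both cases
$$\rho^\beta\le1+(\gamma+\beta/w)m+\beta r.$$
Taking expectations and using~\eqref{eq:lower}, we get $(\gamma+\beta/w)\E m\ge\gamma w+\beta$. That is,
$$\sum_u\min\{P_x(u),\,w2^cQ_{y_0}(u)\}=\E m\ge w.$$
Normalize the terms of this sum to a distribution $P'_x$. Then
$$P'_x\le P_x/w\qquad\text{and}\qquad P'_x\le2^cQ_{y_0}.$$
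By the second inequality, the players can apply Lemma~\ref{lem:reject} to $P'_x$ and $Q_{y_0}$ with $\delta=\eps/4$. This takes at most $c+\log\log(4/\eps)+1<\sR_\eps(f)$ bits. Bob obtains a symbol $u$ and answers $g(u,y)$, where $y$ is his actual input. By the first inequality, the symbols that lead to a wrong answer on $(x,y)$ have probability at most $\err/w$ under $P'_x$. So the error is at most $\err/w+\eps/4$.

In $\mcP_2$ the players apply Lemma~\ref{lem:sample} to $P_x$ and $Q_y$ with $\delta=1/2$, and Bob answers $g(U',y)$. This takes at most $c+5<\sR_\eps(f)$ bits. Each symbol with $\rho\ge1$ is recovered with conditional probability at least $1/2$, so the success probability is at least $A/2$.
\end{proofof}

\section{Strong direct product with leading constant one}\label{sec:dpt}

We first state the additivity of the R\'enyi bound and deduce the main theorem from it. The relation $f_1\times f_2$ asks for correct answers to one instance of each factor.

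\begin{theorem}[Additivity of $\ren$]\label{thm:add}
For all relations $f_1,f_2$, distributions $\mu_1,\mu_2$ and $0<\beta<1$,
$$\ren_\beta^{\mu_1\otimes\mu_2}(f_1\times f_2)=\ren_\beta^{\mu_1}(f_1)+\ren_\beta^{\mu_2}(f_2).$$
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:main}}
Define $c$, $\gamma$ and $\beta$ as in Lemma~\ref{lem:key}, with $\eta/2$ in place of $\eta$. Thus $\gamma=\eta\eps/(128(1-\eps))$. Condition~\eqref{eq:budget} implies $0\le C\le k((1-\eta)c-3)$, and in particular $c>0$.

Suppose that $\beta\le1/2$. For every $\mu$, Lemma~\ref{lem:easy} and Theorem~\ref{thm:add} give
$$\suc(f^k,C)\le\suc^{\mu^k}(f^k,C)\le2^{\beta(C-k\,\ren^\mu_\beta(f))}.$$
Optimize over $\mu$ and use $\ren_\beta(f)\ge(1-\eta/2)c-3$ from Lemma~\ref{lem:key}. We obtain
$$\suc(f^k,C)\le2^{-\beta\eta ck/2}=(1+\gamma)^{-\eta k/4}.$$

Suppose instead that $\beta>1/2$, which means $2^c<1+\gamma$. Since $\sR_\eps(f)>0$, Lemma~\ref{lem:yao} gives a distribution $\mu$ with $\suc^\mu(f,0)\le1-\eps\le1/(1+\gamma)$. Under $\mu^k$, Alice's $k$ inputs are independent given Bob's, so $\suc^{\mu^k}(f^k,0)=\suc^\mu(f,0)^k$. Bob can guess the message with probability at least $2^{-C}$. Hence
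$$\suc(f^k,C)\le2^C(1+\gamma)^{-k}\le(1+\gamma)^{-\eta k}.$$
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:add}}
Let $V_1$, $V_2$ and $V$ be the suprema of the average value for $f_1$, $f_2$ and $f_1\times f_2$. Product schemes show that $V\ge V_1V_2$. For the converse take a scheme for $f_1\times f_2$, with answer function $(g_1,g_2)$, and define
\begin{align*}
F_1(x_1,y_2,u)&=\sum_{y_1}\mu_1(x_1,y_1)\,Q_{y_1y_2}(u)^\beta\;\one[(x_1,y_1,g_1(u,y_1,y_2))\in f_1],\\
F_2(x_1,y_2,u)&=\max_z\sum_{x_2}\mu_2(x_2,y_2)\,P_{x_1x_2}(u)^{1-\beta}\;\one[(x_2,y_2,z)\in f_2].
\end{align*}
Summing over $x_2$ first shows that the average value of the scheme is at most $Z=\sum_{x_1,y_2,u}F_1F_2$. We may assume $Z>0$. Let $\nu$ be the distribution $F_1F_2/Z$, and on its support put $J=\nu(x_1)\nu(y_2)/\nu(x_1,y_2,u)$. Conditional distributions of $\nu$ given null events are chosen arbitrarily.

Define a scheme for $f_1$ with symbols $(y_2,u)$. Alice's distribution is $\nu(y_2,u|x_1)$, Bob's is $\nu(y_2)Q_{y_1y_2}(u)$, and the answer is $g_1(u,y_1,y_2)$. It shows that
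$$V_1\ge\sum_{x_1,y_2,u}\nu(y_2,u|x_1)^{1-\beta}\nu(y_2)^\beta F_1\ge\E_\nu\Bigl[\frac{J^\beta F_1}{\nu(x_1)}\Bigr].$$
Define a scheme for $f_2$ with symbols $(x_1,u)$. Alice's distribution is $\nu(x_1)P_{x_1x_2}(u)$, Bob's is $\nu(x_1,u|y_2)$, and the answer is a $z$ attaining the maximum in $F_2(x_1,y_2,u)$. It shows that
$$V_2\ge\sum_{x_1,y_2,u}\nu(x_1)^{1-\beta}\nu(x_1,u|y_2)^\beta F_2\ge\E_\nu\Bigl[\frac{J^{1-\beta}F_2}{\nu(y_2)}\Bigr].$$
The product of the two quantities in square brackets is $F_1F_2/\nu(x_1,y_2,u)=Z$. The Cauchy--Schwarz inequality now gives $V_1V_2\ge Z$, and hence $V_1V_2\ge V$.
\end{proofof}

\section{Tightness of the direct product}\label{sec:tight}

The factor $1-\eta$ in~\eqref{eq:budget} cannot be replaced by a constant above one. If Bob must output Alice's $n$-bit string, then $\sR_\eps(f)\ge n-\log\frac1{1-\eps}$, while $kn$ bits solve $f^k$.

An additive term of order $\log\log(1/\eps)$ is also needed as $\eps\to0$ with $\eta$ fixed. Give Alice a $d$-element subset of $[2d]$ and ask Bob for one of its elements. On a uniform input, a protocol with $L\le d/2$ messages errs with probability at least $4^{-L}$. So $\sR_\eps(f)\ge\log\log(1/\eps)-1$ for large $d$. However, $k+1$ bits solve $f^k$ with probability at least $1-e^{-2}$: Alice points to a correct tuple among $2^{k+1}$ public random ones.

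We turn to the exponent.

\medskip
\begin{proofof}{Theorem~\ref{thm:tight}}
Put $p=1-\eps$ and $N=\lceil3/p\rceil\le4/p$. Since $(1-1/N)(1+p)>1$, there is a rational number $b$ with
$$\frac{\eps}{1-1/N}<b\le\eps(1+p)=1-p^2.$$
Fix a positive integer $q$ such that $bq$ is an integer. Let $n$ be large and $d=n^2$.

Alice's input consists of strings $u_1,v_1,\dots,u_N,v_N\in\{0,1\}^n$ and a word $w\in[q]^d$. Bob's input is $(j,h,i)\in[N]\times\{0,1\}^n\times[d]$; we call $h$ his hint. An answer is either a triple in $[N]\times\{0,1\}^n\times\{0,1\}^n$ or a set $B\subseteq[q]$ of size $bq$. Call the input \emph{active} if $h=u_j$. On an active input the correct answers are the triples $(l,u_l,v_l)$, $l\in[N]$, and the sets $B$ with $w_i\notin B$. On any other input every answer is correct. This defines $f$. Its one-copy complexity is bounded by the following claim, whose proof we postpone.

\begin{claim}\label{claim:hard}
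For all large $n$, $\sR_\eps(f)>2n-5\log n$.
\end{claim}

Let $\sigma=\eta\eps/p$ and $\Lambda=\eta\ln(1+\sigma)$. We need a protocol for $f^k$ with success at least $\frac18e^{-O(\Lambda k)}$ on every input, with an absolute implied constant.

A uniformly random set $B$ is wrong with probability $b$ on an active input. Without communication Bob thus succeeds with probability at least $(1-b)^k\ge p^{2k}$. By concavity, $\Lambda\ge\eta^2\ln(1+\eps/p)=\eta^2\ln(1/p)$. This settles the case $\eta>1/200$.

Assume $\eta\le1/200$. Put $s=\lceil2\eta k\rceil\le3\eta k$ and $C=2n(k-s)+k+1$. Then $C\le k(2n(1-2\eta)+2)$, so by Claim~\ref{claim:hard} condition~\eqref{eq:budget} holds once $n$ is large in terms of $\eps$ and $\eta$. Let $t$ be the number of active coordinates; the players need not know it. They choose between two protocols by a fair public coin.

\emph{Hashing.} In each coordinate the public coins choose an independent uniform $l\in[N]$. Alice applies a public random function with $C$-bit values to the list of her $k$ chosen pairs $(u_l,v_l)$ and sends the result. Bob considers all lists in which the first string agrees with his hint in at least $2s$ coordinates. There are at most $2^k2^{2nk-2sn}=2^{C-1}$ of them. He answers with the triples given by such a list having the received hash value. Call a coordinate \emph{lucky} if it is active and $l=j$ there. If at least $2s$ coordinates are lucky, then Alice's list is among those considered, and Bob finds it with probability at least $1/2$. The number of lucky coordinates is binomial with parameters $t$ and $1/N$.

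\emph{Skipping.} The public coins choose $s$ distinct coordinates, one at a time and uniformly. In these Bob answers with independent random sets. In all other coordinates Alice sends $(u_1,v_1)$ and Bob answers $(1,u_1,v_1)$. Whatever happened before, each chosen coordinate is active with probability at most $t/(k-s)\le2t/k$. If $t\le k/4$, the success probability is therefore at least $(1-2bt/k)^s\ge e^{-4sbt/k}$.

There are three cases.
\begin{enumerate}
\item $t\ge2sN$. By Fact~\ref{fact:basic}, hashing succeeds with probability at least $1/4$.
\item $t<2sN$ and $t\le k/4$. Then $t/k\le24\eta/p$. Since $b\le2\eps$, we have $bt/k\le\min\{1,48\sigma\}=O(\ln(1+\sigma))$. So skipping succeeds with probability $e^{-O(\Lambda k)}$.
\item $k/4<t<2sN$. Then $p<96\eta<1/2$, so $\eps>1/2$ and $\eta N\le8\sigma$. Form $2s$ disjoint groups of active coordinates, each of size $\lfloor t/(2s)\rfloor\ge1/(48\eta)$. Each group independently contains a lucky coordinate with probability at least
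$$1-e^{-1/(48\eta N)}\ge\frac1{1+48\eta N}\ge\frac1{1+384\sigma}\ge(1+\sigma)^{-384}.$$
So hashing succeeds with probability at least $\frac12(1+\sigma)^{-768s}=\frac12e^{-O(\Lambda k)}$.
\end{enumerate}
The fair coin costs another factor of two, and the theorem follows.
\end{proofof}

\begin{proofof}{Claim~\ref{claim:hard}}
Choose Alice's input, $j$ and $i$ independently and uniformly, and set $h=u_j$. Fix a deterministic protocol with $c\le2n-5\log n$ bits and let $M$ be its message. Call an index $l$ \emph{found} if, for some $j'$ and $i'$, Bob answers $(l,u_l,v_l)$ on message $M$ and input $(j',u_{j'},i')$. The set of found indices is determined by $V=(u_1,v_1,\dots,u_N,v_N,M)$, which is independent of $(j,i)$.

Fix $u_1,\dots,u_N$. A message and two pairs $(j',i')$ determine two answers. These are correct triples with different indices with probability at most $2^{-2n}$ over $v_1,\dots,v_N$. By the union bound, two different indices are found with probability at most $2^{c-2n}(Nd)^2\le N^2/n$. So the event $G$ that $j$ is not found has probability at least $1-1/N-o(1)$.

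Next fix $j$, $i$ and $u_j$ only. A union bound over messages shows that Bob outputs a correct triple with index $l\ne j$ with probability at most $2^{c-2n}$. Hence the probability that $G$ holds and Bob outputs a correct triple is $o(1)$.

Finally, $I(w:V)\le c\le2n$, since $w$ is independent of Alice's strings. By Fact~\ref{fact:basic}, replacing $w_i$ by an independent uniform symbol changes the distribution of $(V,j,i,w_i)$ by at most $\sqrt{2n/d}=o(1)$. Both $G$ and Bob's answer are functions of $(V,j,i)$. The error is therefore at least
$$\Pr[G,\text{ Bob outputs a triple}]+b\Pr[G,\text{ Bob outputs a set}]-o(1)\ge b(1-1/N)-o(1).$$
This exceeds $\eps$ for large $n$, and Lemma~\ref{lem:yao} completes the proof.
\end{proofof}

The example also shows why the proof of Lemma~\ref{lem:key} needs every pair $(x,y_0)$ to be a legal input. If all $k$ coordinates were promised to be active, Claim~\ref{claim:hard} would still hold, but hashing with $s=\lfloor k/(2N)\rfloor$ would save a constant fraction of the communication and succeed with probability at least $1/4$. Theorem~\ref{thm:dist} does apply under such promises, since the distributions in it may have any support.

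\section{Direct product for distributional complexity}\label{sec:dist}

We assign a random cost to each coordinate. The costs of the correctly answered coordinates will add up to little more than $C$, and each cost, given the earlier ones, will be essentially at least $T_j$ in distribution. Since Bob's answer in one coordinate depends on his inputs in all the others, we define the costs in increasing order of $j$ and generate his inputs in decreasing order.

\medskip
\begin{proofof}{Theorem~\ref{thm:dist}}
We may assume that the protocol is deterministic, with message $M(x)\in\mcM$ and $|\mcM|\le2^C$. For $0\le j\le k$ let $\mcU_j=\mcM\times\mcY_{j+1}\times\dots\times\mcY_k$, and identify $\mcU_{j-1}$ with $\mcU_j\times\mcY_j$. For $u=(m,y_{j+1},\dots,y_k)$ put $\omega_j(u)=\prod_{i>j}\mu_i(y_i)$. For $q:\mcU_j\to[0,\infty)$ put $\|q\|=\sum_u\omega_j(u)q(u)$.

A \emph{history} of length $j$ is a sequence $h=(x_1,\theta_1,\dots,x_j,\theta_j)$ with $\mu_i(x_i)>0$ and $\theta_i\in(0,1]$. By recursion on $j$ we attach to it a function $q^h:\mcU_j\to[0,\infty)$ with $\|q^h\|\le1$ and, if $j\ge1$, a map $\phi^h:\mcU_j\to\mcY_j$. The maps attached to $h$ and its prefixes, applied from longest to shortest, extend any $u\in\mcU_j$ to a message and a full input for Bob. Let $z^h(u)$ be his answer on that message and input.

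For the empty history let $q^h$ be the constant $2^{-C}$. Now let $h$ have length $j-1$ and let $h'=(h,x,\theta)$. For $u\in\mcU_j$ and $y\in\mcY_j$ define
$$\psi(u,y)=q^h(u,y)\cdot\one[(x,y,z^h(u,y)_j)\in f_j].$$
For each $u$, cut $(0,1]$ into consecutive left-open, right-closed intervals of lengths $\mu_j(y|x)$. Arrange them in non-increasing order of $\psi(u,y)$, breaking ties in a fixed way. Let $\phi^{h'}(u)$ be the $y$ whose interval contains $\theta$, and set
\begin{equation}\label{eq:step}
a(u)=\psi(u,\phi^{h'}(u)),\qquad b(u)=q^h(u,\phi^{h'}(u)),\qquad q^{h'}=\frac a{2\|a\|}+\frac b{2\|b\|}.
\end{equation}
A term with zero denominator is omitted. This completes the recursion.

Draw each $X_j$ from Alice's marginal of $\mu_j$ and each $\Theta_j$ uniformly from $(0,1]$, all independently. Let $H_j=(X_1,\Theta_1,\dots,X_j,\Theta_j)$. Set $U_k=M(X)$ and, for $j=k,\dots,1$,
$$Y_j=\phi^{H_j}(U_j),\qquad U_{j-1}=(U_j,Y_j).$$
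We check by downward induction on $j$ that, given $X$ and $\Theta_{\le j}$, the inputs $Y_{>j}$ have distribution $\prod_{i>j}\mu_i(\cdot|X_i)$. This is vacuous for $j=k$. If it holds for $j$, then $\Theta_j$ is uniform given $(X,\Theta_{<j},Y_{>j})$. Under this conditioning $Y_j$ has distribution $\mu_j(\cdot|X_j)$, which gives the statement for $j-1$. Thus $XY\sim\mu_1\otimes\dots\otimes\mu_k$, and we may compute the distribution of $W$ in this experiment.

Let $A_j\le B_j$ be the numbers $\|a\|$ and $\|b\|$ in~\eqref{eq:step} for the history $H_j$. The cost of coordinate $j$ is
$$L_j=\max\{0,\log(1/A_j)\}\in[0,\infty].$$
It is a function of $H_j$. Put $\Delta=2\log(1/\delta)+3$. We use two claims, proved afterwards.

\begin{claim}\label{claim:sum}
With probability at least $1-2^{-t}$, we have $\sum_{j\in W}L_j\le C+2k+t$.
\end{claim}

\begin{claim}\label{claim:dom}
For every history $h$ of length $j-1$ and every $c\ge0$,
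$$\Pr[L_j\le c\mid H_{j-1}=h]\le\suc^{\mu_j}(f_j,c+\Delta)+\delta.$$
\end{claim}

By Claim~\ref{claim:sum},
$$\Pr[W\in\mcF]\le\Pr\Bigl[\min_{F\in\mcF}\sum_{j\in F}(L_j+\Delta)\le C+k(\Delta+2)+t\Bigr]+2^{-t}.$$
By definition, $\Pr[T_j\le c]=\min\{1,\suc^{\mu_j}(f_j,c)+\delta\}$ for $c\ge0$. So Claim~\ref{claim:dom} says that, given $H_{j-1}$, the variable $L_j+\Delta$ stochastically dominates $T_j$. Take the $T_j$ independent of the experiment, and replace $L_j+\Delta$ by $T_j$ for $j=k,\dots,1$ in turn. At step $j$, conditioning on $H_{j-1}$ and $T_{>j}$ fixes all the other terms. The displayed event is preserved when a term decreases, so no replacement lowers its probability. The theorem follows.
\end{proofof}

\begin{proofof}{Claim~\ref{claim:sum}}
Let $r_j=q^{H_j}(U_j)$, so that $r_0=2^{-C}$ and $r_k\le1$. For every $j$, Bob's actual answer is $z^{H_{j-1}}(U_{j-1})$. At step $j$ we therefore have $b(U_j)=r_{j-1}$, and also $a(U_j)=r_{j-1}$ if $j\in W$. Since $\omega_j(U_j)>0$, induction shows that $r_j>0$ and $B_j>0$ for all $j$, and that $A_j>0$ for $j\in W$. By~\eqref{eq:step},
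$$\frac{r_j}{r_{j-1}}\ge\frac1{2A_j}\ge\frac{2^{L_j}}{2(1+B_j)}\quad(j\in W),\qquad\quad\frac{r_j}{r_{j-1}}\ge\frac1{2(1+B_j)}\quad(j\notin W).$$
Multiplying these inequalities gives
$$\sum_{j\in W}L_j\le C+k+\log\prod_{j=1}^k(1+B_j).$$
Given $H_{j-1}$, for each fixed $u$ the variable $\phi^{H_j}(u)$ is distributed as Bob's marginal of $\mu_j$. Hence $\E[B_j\mid H_{j-1}]=\|q^{H_{j-1}}\|\le1$, and so $\E\prod_j(1+B_j)\le2^k$. Markov's inequality finishes the proof.
\end{proofof}

\begin{proofof}{Claim~\ref{claim:dom}}
Fix $h$. For each $x$, the number $\|a\|$ attached to $(h,x,\theta)$ is a non-increasing, left-continuous step function of $\theta$. Let $\theta_x$ be the largest $\theta$ with $\|a\|\ge2^{-c}$, or zero if there is none. The probability in the claim equals $\E\,\theta_{X_j}$.

We build a protocol for one input $(x,y)$ drawn from $\mu_j$. If $\theta_x>0$, let $a_x$ be the function $a$ attached to $(h,x,\theta_x)$. On $\mcU_j$ define
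$$P_x(u)=\frac{\omega_j(u)a_x(u)}{\|a_x\|},\qquad Q_y(u)=\omega_j(u)\,q^h(u,y).$$
If $\theta_x=0$, let $P_x$ be arbitrary. The players apply Lemma~\ref{lem:sample} with parameters $c$ and $\delta$, and Bob answers $z^h(U',y)_j$. This uses at most $c+\Delta$ bits.

Condition on $x$ with $\theta_x>0$ and on Alice's sample $U=u$. Bob's input $y$ still has distribution $\mu_j(\cdot|x)$. By the order of the intervals, $\psi(u,y)\ge a_x(u)>0$ with probability at least $\theta_x$. When this happens, $z^h(u,y)_j$ is a correct answer and $P_x(u)\le2^cQ_y(u)$. By Lemma~\ref{lem:sample}, the overall probability that it happens while $U'\ne U$ is at most
$$\frac\delta2\,\bigl(1+\E_y|Q_y|\bigr)=\frac\delta2\,\bigl(1+\|q^h\|\bigr)\le\delta.$$
So the protocol succeeds with probability at least $\E\,\theta_{X_j}-\delta$.
\end{proofof}

To see that Theorem~\ref{thm:dist} is tight, we use examples in the style of Shaltiel~\cite{Shaltiel03}. Let $\ell_1,\dots,\ell_k$ be independent bounded non-negative integer random variables with any distributions. In instance $j$ both players are given $\ell_j$, Alice is given a uniform $\ell_j$-bit string, and Bob must output that string. For all $c\ge0$,
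$$\Pr[\ell_j\le c]\le\Pr[T_j\le c]\le\Pr[\ell_j\le c+\log(1/\delta)]+2\delta.$$
If $\mcF$ is closed under supersets, Alice can send the strings of the cheapest $F\in\mcF$ whenever they fit. This achieves $W\in\mcF$ with probability at least $\Pr[\min_{F\in\mcF}\sum_{j\in F}\ell_j\le C]$.

Finally we derive the sharp bound for small budgets stated in the introduction. Fix $\eps$, let $R=\sR_\eps(f)$ tend to infinity, and let $C=o(kR)$. By Lemma~\ref{lem:yao}, choose $\mu$ with $\sD^{1,\mu}_\eps(f)=R$. Apply Theorem~\ref{thm:dist} with $\mcF=\{[k]\}$, $\delta=1/R$ and $t=k\sqrt R$. We have $T_j\ge R$ whenever $\xi_j\le\eps-\delta$, so the event on the right side requires this to occur for only $o(k)$ indices. The Chernoff bound gives
$$\suc(f^k,C)\le(1-\eps+o(1))^k.$$
The base $1-\eps$ cannot be lowered. The proof of Claim~\ref{claim:hard} works for any fixed $N$ and $b$ with $b(1-1/N)>\eps$. So $b$ can be arbitrarily close to $\eps$, and success $(1-b)^k$ needs no communication.

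\end{document}
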